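# A short proof that near-exact maximin share allocations exist for many agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feige and Grinberg, and independently Lin, Liu, Tao, Wu and Zhang, proved that for every $\rho<1$, every instance with sufficiently many additive agents has a $\rho$-MMS allocation. We give a short, self-contained proof. It uses one basic solution of a linear system, one application of the Steinitz lemma, and the pigeonhole principle. It needs neither LP duality nor iterated rounding. A small modification recovers the explicit threshold of Feige and Grinberg.

## 1. Introduction

There are $n$ agents and a finite set $M$ of indivisible items. Agent $i$ has a nonnegative additive valuation $v_i$. Her *maximin share* (MMS) [Bud11] is the largest $\mu_i$ such that $M$ can be partitioned into $n$ bundles, each worth at least $\mu_i$ to her. An allocation is *$\rho$-MMS* if every agent $i$ receives value at least $\rho\mu_i$. We write $\log$ for the base-2 logarithm.

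**Theorem 1.** *For every $\rho<1$ there is $n_\rho$ such that every instance with $n\ge n_\rho$ additive agents has a $\rho$-MMS allocation. More precisely, for $0<\delta<1/4$, a $(1-\delta)$-MMS allocation exists whenever $n\ge 2^{16\delta^{-2}\log^2(8/\delta)}$.*

**Previous results.** Exact MMS allocations need not exist [KPW18]. The best known ratio valid for all $n$ is $7/9$ [HZ25]. The first sentence of Theorem 1 was conjectured in [FG26a] and has two proofs.

- Feige and Grinberg [FG26b] proved Theorem 1 as stated. Their threshold corresponds to the ratio $1-O(\log\log n/\sqrt{\log n})$.
- Lin, Liu, Tao, Wu and Zhang [LLTWZ26] independently obtained the ratio $1-O((\log\log n/\log n)^{1/8})$. They also treat chores and give polynomial-time algorithms, which we do not consider.

No ratio better than $1-\Omega(1/\log n)$ can be guaranteed [FG26c].

Both proofs solve a configuration LP and round it by an iterative procedure. When the LP has little slack, they use dual prices to find a common prefix of valuable items, which they then allocate by a separate construction. In [FG26b] that construction involves buffer sets, protected prefixes, a second iterated rounding, two applications of Dickson's lemma and a further LP.

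**What is new.** Our contribution is a simpler proof of Theorem 1. It rests on three changes.

1. *We create slack at the start.* Each agent agrees to accept slightly worse substitutes for a small random part of her bundle. This gives constant relative slack everywhere, for large and small items alike. A single basic solution then serves all but $O(\log n)$ agents (Lemma 5).
2. *We settle disagreements between similar agents at the end, by swapping items* (Lemma 4). As a result, the only exact repartition we need concerns one valuation and is performed once (Lemma 6).
3. *A median and a count replace the dual prices* (Section 5).

Sections 2–5 prove the first sentence of Theorem 1. Section 6 gives the explicit threshold. Beyond elementary linear algebra, the only result used without proof is the Steinitz lemma.

**Ideas taken from earlier work.** Treating an item as a request for any item at least as good comes from [EG26, FG26a]. Periodic reserves and geometrically growing buckets appear in [EG26]. Intervals on which many agents are indifferent, and a single reference partition, appear in both [FG26b] and [LLTWZ26]. From [FG26b] we also take block matchings between two partitions, the averaging argument that lets leftover agents pick bundles, and the marking argument of Section 6. Bounding minimal zero-sum sets by the Steinitz lemma follows [EW20].

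**Plan.** We first serve almost everyone. In the main case, an agent $u$ from a large class $V$ of similar agents then recuts a few bundles. After this there are enough bundles, but the new ones are tailored to $u$. Each agent without a bundle takes one she likes from a member of $V$, who receives one of the new bundles instead. The members of $V$ are similar only on a small set of items, so at the end we swap all traded bundles into that set.

## 2. Preliminaries

Fix an integer $q\ge13$, and put $\varepsilon=1/q$ and $Q=\lceil q\ln q\rceil$. We use the parameters

$$r=30q^2\lceil\log n\rceil,\qquad C=40qr,\qquad d=42q^2r,$$

$$D=(q+1)(12q)^Q d,\qquad k=3qD,\qquad s=8q^2k .$$

For fixed $q$, all six are $O(\log n)$. Hence every sufficiently large $n$ satisfies

$$n\ge (s+1)^{Q+2}.\tag{1}$$

Call an instance *standard* if:

- $M=\{1,\dots,m\}$ with $m\le n^3$;
- $v_i(1)\ge\dots\ge v_i(m)$ for every agent $i$;
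- every agent $i$ has a partition $\mathcal P_i$ of $M$ into $n$ bundles, each worth exactly $1$ to her.

In a standard instance $v_i(M)=n$, and no item is worth more than $1$.

**Proposition 2.** *If (1) holds, every standard instance has an allocation giving each agent value at least $1-3\varepsilon$.*

The following routine reduction turns this into a $(1-3/q-2/n)$-MMS allocation for an arbitrary instance. That proves the first sentence of Theorem 1.

*Normalize.* If all shares are zero, there is nothing to prove. Otherwise, give each agent with share zero the valuation of an agent with positive share. Scale each valuation so that the share is $1$. Then lower item values until every bundle of an MMS partition is worth exactly $1$.

*Glue.* While there are two items each worth at most $1/n$ to everyone, glue them into one item. Each agent values fewer than $n^2$ items above $1/n$, so at most $n^3$ items remain.

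Every share is still at least $1-2/n$. To see this, remove from an agent's bundles all items that took part in gluing. Refill each bundle with glued items until it is worth at least $1-2/n$. A glued item is worth at most $2/n$, so no bundle exceeds $1$. Since the total value is $n$, the supply does not run out. Now normalize again.

*Order* [BL16]. Sort each agent's item values in decreasing order. Given an allocation of the sorted instance, let the owners of items $1,2,\dots$ in turn pick their favorite remaining real item. Nobody loses value.

From now on the instance is standard. It suffices to construct disjoint bundles, since unused items can be given to anyone.

**Requests.** A *request* for item $e$ can be served by any item $e'\le e$. Suppose that, for every $\ell$, the number of requests for items $\le\ell$ is at most the number of available items $\le\ell$. Then all requests can be served by distinct available items: sort both lists and match them in order.

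The next lemma is well known (see, e.g., [AMS20]).

**Lemma 3 (sharing).** *Let $Y$ be an ordered set of items along which all valuations are nonincreasing. Let $\sigma_i\ge0$ be shares with $\sum_i\sigma_i\le1$. Then $Y$ can be divided so that each agent $i$ receives value at least $\sigma_iv_i(Y)-\max_{e\in Y}v_i(e)$.*

*Proof.* Number the items $1,\dots,y$ and put $v_i(y+1)=0$. Each agent with $\sigma_i>0$ requests the items $\lceil j/\sigma_i\rceil\le y$, for $j=1,2,\dots$. She makes $\lfloor\sigma_i\ell\rfloor$ requests among the first $\ell$ items, so all requests can be served. Her value is at least

$$\sum_{\ell=1}^y\lfloor\sigma_i\ell\rfloor\bigl(v_i(\ell)-v_i(\ell+1)\bigr)\ \ge\ \sigma_iv_i(Y)-v_i(1).\qquad\square$$

## 3. Pessimistic and optimistic values

An item is *large* for agent $i$ if she values it at least $\varepsilon$. Let $h_i$ be her number of large items. Each bundle of $\mathcal P_i$ contains at most $q$ of them, so $h_i\le qn$. Let $h_0$ be the median, that is, the $\lceil n/2\rceil$-th smallest of $h_1,\dots,h_n$.

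Fix a *cut* $h\in\{h_1,\dots,h_n\}$ with $h\ge h_0$. Sections 3 and 4 hold for any such cut. The *head* is $H=\{1,\dots,h\}$, and the *tail* is $T=M\setminus H$.

**Intervals.** Let $\bar v=\frac1n\sum_iv_i$ be the average valuation. Group the head items by the value of $\lceil 2q\,\bar v(e)\rceil$. This splits $H$ into at most $2q$ *head intervals*. The tail is one more interval.

Agent $i$'s *floor* on a head interval is her value for its last item. Her floor on the tail is $0$. Her *loss* $\lambda_i(e)$ is $v_i(e)$ minus her floor on the interval containing $e$. Call $e$ *cheap* for $i$ if $\lambda_i(e)\le\varepsilon$. Then

$$\text{every item is cheap for at least half of the agents.}\tag{2}$$

For a head item this is Markov's inequality, since the average loss is below $\varepsilon/2$. For a tail item it follows from $h\ge h_0$.

**Pessimistic values.** In every interval, call the items in positions $1,\ 4q+1,\ 8q+1,\dots$ *spare*. Let $v_i^-(e)$ be agent $i$'s floor on the interval of $e$ if $e$ is spare, and let $v_i^-(e)=v_i(e)$ otherwise.

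**Optimistic values.** The *window* of a head interval $I$ consists of its first $4qk$ items, or all of $I$ if $I$ is shorter. Let $a_I$ be the last item of the window. Let $S$ be the union of the windows, so $|S|\le s$. For $e\in I$, put

$$v_i^+(e)=v_i(\min\{e,a_I\}).$$

On $H$, the function $v_i^+$ is nonincreasing and is at least $v_i$. It depends only on the values of $v_i$ on $S$. Extend $v_i^-$ and $v_i^+$ additively.

The next lemma says that a few head items may be valued optimistically, provided the others are valued pessimistically.

**Lemma 4 (swapping).** *For every $Z\subseteq H$ with $|Z|\le k$, there is a permutation $\pi$ of $M$, fixing each tail item, such that for every agent $i$,*

$$v_i(\pi(e))\ge v_i^+(e)\quad(e\in Z),\qquad\qquad v_i(\pi(e))\ge v_i^-(e)\quad(e\in M).$$

*Proof.* Swap each item of $Z\setminus S$ with a distinct spare item, not in $Z$, from the window of the same interval. There are enough of these, because an interval longer than its window has $k$ spare items in the window. Both inequalities follow from the definitions. $\square$

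We also need a lower bound on optimistic values. Suppose that $Y\subseteq H$ contains at least $\theta|I|-b$ items of each head interval $I$, where $\theta,b\ge0$. Then

$$v_i^+(Y)\ \ge\ \sum_I(\theta|I|-b)\,v_i(a_I)\ \ge\ \theta\,v_i(H\setminus S)-2qb\ \ge\ \theta\,(v_i(H)-s)-2qb.\tag{3}$$

## 4. Serving almost everyone, and recutting

For a function $f(i,B)\ge0$ of an agent $i$ and a bundle $B\in\mathcal P_i$, write

$$\bar f=\frac1n\sum_i\sum_{B\in\mathcal P_i}f(i,B).$$

This is the expected total of $f$ when each agent picks a uniformly random bundle from her partition.

**Lemma 5 (serving almost everyone).** *Let at most $2q+2$ such functions be given. There are a set $N'$ of at least $n-r$ agents and, for $i\in N'$, bundles $B_i\in\mathcal P_i$ and pairwise disjoint sets $A_i\subseteq M$, such that:*

*(a) $|A_i\cap I|=|B_i\cap I|$ for every interval $I$;*

*(b) $v_i^-(A_i)\ge1-2\varepsilon$ and $v_i^-(A_i\cap H)\ge v_i(B_i\cap H)-2\varepsilon$;*

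*(c) $\bar f-r\max f\le\sum_{i\in N'}f(i,B_i)\le\bar f$ for each given $f$.*

*Proof.* **Options.** For each $B\in\mathcal P_i$, deal the items of $B$ that are cheap for $i$ into $q$ groups, some possibly empty. Always add the next item to a group of least total loss. The total loss of $B$ is at most $1$, so every group ends with loss at most $2\varepsilon$.

An *option* of agent $i$ is a pair $(B,F)$, where $B\in\mathcal P_i$ and $F$ is one of its $q$ groups. The items of $B\setminus F$ are *firm*. If every agent picks one of her $nq$ options uniformly at random, then by (2) each item is firm for at most $1-\varepsilon/2$ agents in expectation.

**One basic solution.** Consider probability distributions on options, one for each agent. Require the following totals, summed over the agents, to have the same expectations as under the uniform distributions:

- each given function $f(i,B)$;
- $|B\cap I|$, for each interval $I$;
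- the number of firm items among the first $\ell$ items of $I$, for each interval $I$ and each *checkpoint* $\ell=\min\{|I|,\lfloor(1+\varepsilon/4)^j\rfloor\}$, $j=0,1,2,\dots$.

An interval has at most $5q\ln m+2\le11q\log n+2$ checkpoints. So these are at most $(2q+2)+(2q+1)(11q\log n+3)\le r$ linear equations. Another $n$ equations say that each agent's probabilities sum to $1$.

The system has a nonnegative solution. It therefore has a basic one, with at most $n+r$ positive entries. Every agent has a positive entry, so all but at most $r$ agents use a single option $(B_i,F_i)$. Let $N'$ be the set of these agents. Discarding the contributions of the others gives (c).

**Assigning items.** Fix an interval $I$ and $1\le\ell\le|I|$. Some checkpoint lies between $\ell$ and $(1+\varepsilon/4)\ell$. Hence the agents of $N'$ have in total at most

$$(1-\varepsilon/2)(1+\varepsilon/4)\,\ell\ \le\ (1-\varepsilon/4)\,\ell$$

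firm items among the first $\ell$ items of $I$, counted with multiplicity. Exactly $\lfloor(1-\varepsilon/4)\ell\rfloor$ of those $\ell$ items are not spare. So we can treat the firm items as requests and serve them by distinct non-spare items of $I$.

Then give each $i\in N'$ any $|F_i\cap I|$ unused items of $I$. This is possible because $\sum_{i\in N'}|B_i\cap I|\le|I|$. The resulting sets $A_i$ satisfy (a).

Every item has pessimistic value at least the floor of its interval. Therefore

$$v_i^-(A_i\cap I)\ge v_i(B_i\cap I)-\lambda_i(F_i\cap I).$$

Summing over all intervals, or over the head intervals, gives (b). $\square$

The *color* of a number $x\in[\varepsilon,1]$ is the integer $c\ge0$ with $(1-\varepsilon)^{c+1}<x\le(1-\varepsilon)^c$. Since $c<q\ln q$, there are at most $Q$ colors. Numbers of the same color are within a factor $1-\varepsilon$ of each other.

We use the **Steinitz lemma** in the form proved in [GS80]: *for any norm on $\mathbb R^Q$, finitely many vectors of norm at most $1$ that sum to zero can be ordered so that every partial sum has norm at most $Q$.*

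**Lemma 6 (recutting).** *Let $u$ be an agent for whom all head items are large, and write $\mathcal P_u=\{P_1,\dots,P_n\}$. Let $A_1,\dots,A_n\subseteq H$ be disjoint, and let $J_0$ be a set of at most $d$ agents. Then there are a set $J\supseteq J_0$ of at most $D$ agents and sets $X_j\subseteq H$, for $j\in J$, such that*

$$|X_j|\le q,\qquad v_u(X_j)\ge(1-\varepsilon)\,v_u(P_j\cap H),$$

*and the sets $X_j$ $(j\in J)$ and $A_i$ $(i\notin J)$ are pairwise disjoint.*

*Proof.* Partition $H$ into sets $X_1,\dots,X_n$ of size at most $q$, as follows. First put $\min\{q,|A_j|\}$ items of $A_j$ into $X_j$, for every $j$. Then place the remaining items wherever there is room. This is possible since $h\le qn$.

Give each head item $e$ the color of $v_u(e)$. Let $z_j\in\mathbb Z^Q$ be the vector of color counts of $X_j$ minus that of $P_j\cap H$. Then $\|z_j\|_1\le2q$ and $\sum_jz_j=0$. Split $\{1,\dots,n\}$ into minimal nonempty *blocks* on which the $z_j$ sum to zero.

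By the Steinitz lemma, each block can be ordered so that its partial sums have $\ell_1$-norm at most $2qQ$. By minimality, its nonempty partial sums are distinct integer points. So the size of a block is at most

$$2^Q\binom{2qQ+Q}{Q}\le\bigl(2\mathrm e(2q+1)\bigr)^Q\le(12q)^Q.$$

Let $J_1$ be the union of the blocks that meet $J_0$, and let $W=\bigcup_{j\in J_1}X_j$. Since $\sum_{j\in J_1}z_j=0$, we can redistribute $W$ among these $X_j$ so that each has the color counts of $P_j\cap H$. They then have the required size and value.

Let $J$ consist of $J_1$ and every other agent $j$ whose set $A_j$ meets $W$. Such an agent has $A_j\not\subseteq X_j$. Hence $X_j$ consists of $q$ items of $A_j$, and $v_u(X_j)\ge1$. The disjointness claim follows, and $|J|\le|J_1|+|W|\le(q+1)|J_1|\le D$. $\square$

## 5. Proof of Proposition 2

Call agent $i$ *rich* if she values the items after $h_0$ at least $C$ in total. Otherwise call her *poor*. We use (1) in full only once, in Step 1 of Case 2. Everywhere else $n\ge4s$ suffices.

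### Case 1: at least $4r$ agents are rich

Use the cut $h=h_0$, and fix a set $R$ of $4r$ rich agents. Apply Lemma 5 with the functions $|B\cap I|\cdot\mathbf 1[i\notin R]$, one for each head interval $I$.

Give each $i\in N'\setminus R$ the set $A_i$ without its spare tail items. Those items have pessimistic value $0$, so her pessimistic value is still at least $1-2\varepsilon$. The agents of $R$ and at most $r$ others are still waiting.

*Rich waiting agents.* There are at most $5r$ of them. Each values the spare tail items at least $v_i(T)/(4q)\ge10r$ in total. Divide these items by Lemma 3, with shares $1/(5r)$. Each of these agents receives value at least $2-1=1$.

*Poor waiting agents.* There are at most $r$ of them. By Lemma 5(a) and (c), each head interval $I$ has at least $4r|I|/n$ unallocated items. Let $Z$ contain $\lceil4r|I|/n\rceil$ of them from each head interval. Then $|Z|\le4rq+2q\le k$. By (3), every poor agent has

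$$v_i^+(Z)\ge\frac{4r}{n}(n-C-s)\ge2r .$$

Divide $Z$ by Lemma 3, applied to the optimistic valuations with shares $1/r$. Each poor waiting agent receives optimistic value at least $2-1=1$.

Finally apply Lemma 4 to $Z$, and replace every allocated item $e$ by $\pi(e)$. Every agent now has true value at least $1-2\varepsilon$.

### Case 2: fewer than $4r$ agents are rich

**Step 1: find similar agents.** At least $n/2-4r\ge n/3$ poor agents have $h_i\ge h_0$. Being poor, they also have $h_i<h_0+qC$. So some set $G$ of at least $n/(3qC)$ agents has a common value $h_i=h\ge h_0$. Use this cut. For the agents of $G$, the large items are exactly the head items.

For $i\in G$, the colors of $v_i(e)$, $e\in S$, form a monotone sequence. It is determined by how often each color occurs, so there are at most $(s+1)^Q$ such sequences. Let $V\subseteq G$ be a largest class of agents with the same sequence. By (1),

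$$|V|\ge\frac{s^2}{3qC}\ge2qs .$$

Choose $u\in V$ minimizing $v_u(T)$. Optimistic values depend only on $S$, and $v_u^+\ge v_u$. So for every $w\in V$ and every $X\subseteq H$,

$$v_w^+(X)\ge(1-\varepsilon)\,v_u(X)\qquad\text{and}\qquad v_w(T)\ge v_u(T).\tag{4}$$

**Step 2: serve almost everyone from the head.** Apply Lemma 5 with the functions

$$f_0=v_i(B\cap T),\qquad f_I=|B\cap I|\cdot\mathbf 1[i\in V]\quad\text{for each head interval }I.$$

A rich agent has $v_i(T)\le n$, and a poor agent has $v_i(T)<C$. Hence $\bar f_0\le4r+C$. By Lemma 5(c), at most $q(4r+C)$ agents of $N'$ have $v_i(B_i\cap T)>\varepsilon$. Let $J_0$ consist of these agents and those outside $N'$. Then $|J_0|\le q(4r+C)+r\le d$.

Set $A_i=\varnothing$ for $i\in J_0$. For every other agent, replace $A_i$ by $A_i\cap H$. By Lemma 5(b), she has $v_i^-(A_i)\ge1-3\varepsilon$.

Now apply Lemma 6 to obtain $J$ and the sets $X_j$. The agents outside $J$ hold their sets $A_i$, and the agents of $J$ are waiting. The sets $X_j$ and the whole tail are free.

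**Step 3: waiting agents like many of the bundles held by $V$.** Call $j\in J$ a *chooser* if $v_j(T)\le\varepsilon n$. We claim that every chooser $j$ has $v_j^+(A_w)\ge1-2\varepsilon$ for at least $D$ agents $w\in V\setminus J$.

Each of the bundles $A_w$ has at most $q$ items, and $\max f_I\le q$. By Lemma 5(a) and (c), their union contains at least

$$\frac{|V|}{n}|I|-qr-qD\ \ge\ \frac{|V|}{n}|I|-2qD$$

items of each head interval $I$. Since $v_j(H)\ge(1-\varepsilon)n$, inequality (3) gives

$$\sum_{w\in V\setminus J}v_j^+(A_w)\ \ge\ (1-\varepsilon)|V|-s-4q^2D .$$

If the claim failed, this sum would be at most $(1-2\varepsilon)|V|+qD$. That is impossible, because $\varepsilon|V|\ge2s>s+4q^2D+qD$.

**Step 4: trade.** Each chooser $j$ takes a different bundle $A_w$, with $w\in V\setminus J$ and $v_j^+(A_w)\ge1-2\varepsilon$. This is possible by Step 3, since $|J|\le D$. The former owner $w$ receives $X_j$ and the share

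$$\sigma_w=(1-\varepsilon)\,\frac{v_u(P_j\cap T)}{v_u(T)}$$

of the tail, where $\sigma_w=0$ if $v_u(T)=0$. Each agent of $J$ who is not a chooser receives the share $2q/n$ of the tail.

The shares sum to at most $1-\varepsilon+2qD/n\le1$, so we can divide the tail by Lemma 3. An agent of $J$ who is not a chooser receives value at least $(2q/n)\,\varepsilon n-1=1$.

A former owner $w$ values every tail item below $\varepsilon$. By (4) and Lemma 6, her optimistic value for $X_j$ plus her value for her tail items is at least

$$(1-\varepsilon)^2v_u(P_j\cap H)+(1-\varepsilon)\,v_u(P_j\cap T)-\varepsilon\ \ge\ (1-\varepsilon)^2-\varepsilon\ \ge\ 1-3\varepsilon.\tag{5}$$

Let $Z$ be the set of head items handed out in this step. Then $|Z|\le2qD\le k$. Apply Lemma 4 to $Z$, and replace every allocated item $e$ by $\pi(e)$. The choosers and former owners receive at least their optimistic values from the head. The agents who kept their sets $A_i$ receive at least their pessimistic values. Tail items do not move.

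Every agent therefore has true value at least $1-3\varepsilon$. This proves Proposition 2, and with it the first sentence of Theorem 1. $\square$

## 6. The explicit threshold

Step 1 asks the members of $V$ to agree on all of $S$, although each $X_j$ has at most $q$ items. Asking for less agreement gives a better threshold.

**Proposition 7.** *Proposition 2 remains true with (1) replaced by $n\ge(2sQ)^{q+2}$.*

*Proof.* Only Case 2 changes.

*Step 1.* Let $V\subseteq G$ be a largest class of agents that agree on the colors of the items $a_I$ only. There are at most $2^{2q+Q}\le4^Q$ such monotone color sequences. Since $6qC\cdot4^Q\le s$,

$$|V|\ \ge\ \frac{n}{3qC\cdot4^Q}\ >\ 2s(sQ+1)^q\ \ge\ 2qs .$$

A *test* is a set of at most $q$ pairs, each consisting of an item of $S$ and a color. An agent *passes* the test if her values for those items have those colors. There are at most $(sQ+1)^q$ tests.

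For each test, consider the agents of $V$ who pass it. Mark the $2s$ of them with the largest tail values, or all of them if there are fewer. Some agent of $V$ remains unmarked; call her $u$.

Given $X\subseteq H$ with $|X|\le q$, consider the test recording $u$'s colors on the items $\min\{e,a_I\}$, where $e\in X$ and $I$ is the interval of $e$. Agent $u$ passes it and is unmarked. So at least $2s$ agents $w\in V$ satisfy (4) for this $X$. Call them *takers* of $X$.

*Steps 2 and 3.* Add the function $|B\cap S|$ when applying Lemma 5. Then at most $s$ of the bundles $B_i$ meet $S$. Nothing else changes.

*Step 4.* The choosers take bundles $A_w$ as before. For each chooser $j$, select a different taker $w'$ of $X_j$ who is outside $J$, has not lost her bundle to a chooser, and has $B_{w'}\cap S=\varnothing$. These conditions exclude at most $3D+s<2s$ agents, so the selection is possible.

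Give $X_j$ and its tail share to $w'$, for whom (5) holds. Give $A_{w'}$ to the agent $w$ whose bundle $j$ took. Summing over head intervals,

$$v_w^+(A_{w'})\ \ge\ \sum_I|B_{w'}\cap I|\,v_w(a_I)\ \ge\ (1-\varepsilon)\,v_{w'}(B_{w'}\cap H)\ \ge\ (1-\varepsilon)^2 .$$

The first inequality uses Lemma 5(a). The second uses $w,w'\in V$ and $B_{w'}\cap S=\varnothing$. The third uses $w'\notin J_0$.

At most $3qD=k$ head items are handed out in this step, so Lemma 4 finishes the proof as before. $\square$

It remains to check the numbers. Put $y=\log n$ and $L=\log(2q)$. We claim that the hypothesis of Proposition 7 holds whenever

$$y\ge\tfrac32\,q^2L^2.\tag{6}$$

By the definitions of the parameters,

$$2sQ=60480\,q^7(q+1)\,Q\,(12q)^Q\lceil y\rceil\ \le\ (12q)^{Q+10}\lceil y\rceil .$$

For $q\ge13$ we have

$$q+2\le1.16\,q,\qquad Q+10\le0.75\,qL,\qquad\log(12q)\le1.6\,L .$$

Also, (6) gives $y\ge5000$ and $q+2\le\sqrt y/4$. The former implies $\log\lceil y\rceil\le\sqrt y/4$. Hence

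$$(q+2)\log(2sQ)\ \le\ 1.4\,q^2L^2+\frac y{16}\ \le\ \frac{14y}{15}+\frac y{16}\ <\ y,$$

as claimed.

Finally, let $0<\delta<1/4$ and $n\ge2^{16\delta^{-2}\log^2(8/\delta)}$. Take $q=\lceil3/\delta+0.01\rceil$. Then $13\le q\le3.26/\delta$, so (6) holds. Moreover, $\delta-3/q\ge\delta^2/400\ge2/n$. Proposition 7 and the reduction of Section 2 give an allocation with ratio at least $1-3/q-2/n\ge1-\delta$. This completes the proof of Theorem 1. $\square$
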